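\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Dimensional reduction of Cohomological Hall algebras by a linear homotopy, and semicanonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

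\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A quiver $Q$ has two Calabi-Yau companions: the preprojective algebra $\Pi_Q$ in dimension two, and the triple quiver with cubic potential $(\widehat Q,W)$ in dimension three. Each has a Cohomological Hall algebra (COHA). For $\Pi_Q$ it is built from Borel-Moore homology, with the product of Schiffmann and Vasserot \cite{SV1}. For $(\widehat Q,W)$ it is built from vanishing cycles, with the product of Kontsevich and Soibelman \cite{KoSo}. Dimensional reduction identifies the underlying vector spaces (\cite{KoSo}, \cite{D1}).

The paper \cite{RS} of Ren and Soibelman is based on carrying the product through this reduction. The precise theorem, proved in Davison's appendix \cite[Th.~4.4]{RS}, says that the two products differ by the sign $(-1)^{\gamma_1\cdot\gamma_2}$. Our main purpose is to give a short proof of it (Theorem \ref{main}). The proof covers all quivers, the action of the $2$-dimensional torus, and the support conditions used in the main text of \cite{RS}.

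The idea is to regard critical cohomology as ordinary cohomology with supports in $\{\re\Tr W\ge0\}$. Both products are then obtained by pulling back one and the same class, along two different maps, and pushing forward. The straight-line homotopy between these maps respects supports because a Hermitian norm is nonnegative. One of the maps involves complex conjugation, and this is the origin of the sign.

Davison's proof follows vanishing cycles through a diagram of seven spaces, splits off a quadratic form by a Thom-Sebastiani argument in families, and computes the vanishing cycles of $xy$. The proof of Yang and Zhao \cite{YZ} passes through an auxiliary algebra and inverts an Euler class. Later treatments in other settings can be found in \cite{H2} and \cite{DHKSV}. Here these steps are replaced by the homotopy, and the dimensional reduction theorem is proved along the way. Several ingredients are borrowed. It was Davison who traced the sign to the pairing of the two off-diagonal blocks. Relative cohomology is used for dimensional reduction in \cite[Section~4.8]{KoSo}. Our support is the kernel of the Fourier-Sato transform, which Kinjo \cite{Ki} used to reprove dimensional reduction. The homotopy is of the kind familiar from the Poincar\'e-Bohl theorem.

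In Section 3 we derive the results of \cite{RS} on the degree zero part $\HH^0$ of the seminilpotent COHA: the basis of irreducible components, its compatibility with filtrations, and the identification of $\HH^0$ with an enveloping algebra. The induction used there is that of Lusztig \cite{L} and Bozec \cite{B} (see \cite{SV2} for COHA). Two assertions of \cite[Section~2.5]{RS} are false as printed, and we prove corrected forms (see Remarks \ref{rem1} and \ref{rem2}). The corrected identification is due to Davison \cite{D2} for quivers without loops, and in general to Hennecart \cite{H1}, who uses characteristic cycles of perverse sheaves. We check the relations directly and, like \cite{RS}, rely on Bozec's results about the components. The motivic DT-series of \cite[Section~3]{RS} are a separate topic, not treated here.

\section{COHA and dimensional reduction}

\subsection{Reminder on supports and vanishing cycles}

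Coefficients are rational and all functors are derived. We suppress Tate twists and even shifts, since the identities to be proved are equalities of linear maps.

For a closed subset $A$ of a complex manifold $M$ put
$$H_A(M)=H^\bullet(M,M\setminus A)\simeq H_c^\bullet(A)^\vee .$$
A continuous map $g:M'\to M$ with $g^{-1}(A)\subset A'$ is a map of pairs, so it induces $g^*:H_A(M)\to H_{A'}(M')$. Suppose that $g$ is holomorphic and $A'=g^{-1}(A)$. Then $g^*$ is dual to the map induced by integration $g_!\QQ\to\QQ$. If $g$ is also proper, the dual of the restriction $H_c^\bullet(A)\to H_c^\bullet(A')$ is the Gysin map $g_*$. Gysin maps commute with enlarging supports and with smooth base change.

Let $\pi:Y\to B$ be a vector bundle over a smooth complex variety, and let $f$ be a regular function on $Y$ which is linear on the fibers. Let $B_0\subset B$ be the locus over which $f$ vanishes identically. We use the vanishing cycles functor
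$$\phi_f\mathcal F=(\Gamma_{\{\re f\le0\}}\mathcal F)_{f^{-1}(0)},$$
denoted $\varphi_f[-1]$ in \cite{RS}. Forgetting supports and restricting gives a morphism $\phi_f\QQ\to\QQ_{\pi^{-1}(B_0)}$. For a closed subvariety $B^{sp}\subset B$ it induces the \emph{dimensional reduction map}
$$\nu:H_c^\bullet(\pi^{-1}(B^{sp}),\phi_f\QQ)\to H_c^\bullet(\pi^{-1}(\Lambda))\simeq H_c^\bullet(\Lambda),\qquad \Lambda=B_0\cap B^{sp}.$$

\begin{lem}\label{half}
Let $C=\pi^{-1}(B^{sp})\cap\{\re f\ge0\}$. Forgetting supports induces an isomorphism
$$H_c^\bullet(\pi^{-1}(B^{sp}),\phi_f\QQ)^\vee\simeq H_C(Y).$$
Under it $\nu^\vee$ becomes $\pi^*:H_\Lambda(B)\to H_C(Y)$, and this map is an isomorphism.
\end{lem}

\begin{proof}
Let $j$ be the inclusion of $\{\re f>0\}$. Restrict the triangle
$\Gamma_{\{\re f\le0\}}\QQ\to\QQ\to j_*\QQ$
to $\{\re f\ge0\}$. The third term does not change. The first term becomes $\phi_f\QQ$. Indeed, its stalks vanish where $\re f>0$. They also vanish where $\re f=0$ and $f\ne0$, because there $df\neq0$ and $\{\re f>0\}$ is locally a half-space. We obtain a triangle
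$$\phi_f\QQ\xrightarrow{\ \kappa\ }\QQ_{\{\re f\ge0\}}\longrightarrow j_*\QQ .$$

For a complex $\mathcal F$ on $Y$ which is conic under positive scalings one has $\pi_!\mathcal F\simeq s^!\mathcal F$, where $s$ is the zero section \cite[Prop.~3.7.5]{KaSc}. Hence $\pi_!j_*\QQ=s^!j_*\QQ=0$, as the images of $s$ and $j$ are disjoint. So $\pi_!\kappa$ is an isomorphism.

The restriction $\QQ_{\{\re f\ge0\}}\to\QQ_{\pi^{-1}(B_0)}$ also becomes an isomorphism after $\pi_!$. This is because the fiber of $\{\re f\ge0\}$ over a point outside $B_0$ is a closed half-space, which has no compactly supported cohomology. The composition of the two morphisms is the one defining $\nu$. Now apply $H_c^\bullet(B^{sp},-)^\vee$.
\end{proof}

Applied to the usual finite-dimensional approximations of the Borel construction, the lemma holds equivariantly. From now on $H_A(M)$ denotes equivariant cohomology.

\subsection{The two products}

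Let $Q$ have vertices $I$ and arrows $\Omega$. For $\gamma\in\mathbb Z_{\ge0}^I$ let $X_\gamma$ be the space of representations of the double quiver $\overline Q$ on $V=\bigoplus_iV_i$, $V_i=\Cp^{\gamma^i}$. Let $G_\gamma=\prod_iGL(V_i)$, with Lie algebra $\fg_\gamma$. Representations of $\widehat Q$ form the space $X_\gamma\times\fg_\gamma$, and $\Tr W$ is the function
$$f(x,\xi)=\Tr(\mu(x)\xi),\qquad \mu(x)=\sum_{a\in\Omega}[x_a,x_{a^*}].$$
The torus $(\Cp^*)^2$ scales $x_a$, $x_{a^*}$, $\xi$ by $z_1$, $z_2$, $(z_1z_2)^{-1}$ respectively. We fix any subtorus $T$ of it.

We also fix closed $G_\gamma\times T$-invariant subvarieties $X^{sp}_\gamma\subset X_\gamma$ such that an extension belongs to $X^{sp}$ exactly when its subobject and its quotient do. The appendix of \cite{RS} is the case $X^{sp}=X$. Put
$$\Lambda_\gamma=X_\gamma^{sp}\cap\mu^{-1}(0),\qquad C_\gamma=\{(x,\xi)\mid x\in X_\gamma^{sp},\ \re f(x,\xi)\ge0\}.$$
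We write $\pi$ for every projection which forgets $\xi$. By Lemma \ref{half}, the components of the preprojective and of the critical COHA are the source and the target of the isomorphism
$$\nu_\gamma^\vee=\pi^*:H_{\Lambda_\gamma}(X_\gamma)\longrightarrow H_{C_\gamma}(X_\gamma\times\fg_\gamma)$$
in $G_\gamma\times T$-equivariant cohomology.

Fix a graded decomposition $V=V'\oplus V''$ with dimension vectors $\gamma_1,\gamma_2$, and drop the subscript $\gamma=\gamma_1+\gamma_2$. Let $P\subset G$ be the stabilizer of $V'$ and let $L=G_{\gamma_1}\times G_{\gamma_2}$. Then
$$\fg=\fn_-\oplus\fl\oplus\fn_+,\qquad \fp=\fl\oplus\fn_+,\qquad \fn_+=\bigoplus_i\Hom(V''_i,V'_i),$$
and $\dim\fn_\pm=\gamma_1\cdot\gamma_2=\sum_i\gamma_1^i\gamma_2^i$. Subscripts $\pm$ denote off-diagonal blocks. Let $h:X_P\hookrightarrow X$ be the subspace of representations preserving $V'$. The block-diagonal part of $x\in X_P$ is denoted by $x_L=(x',x'')\in X_L=X_{\gamma_1}\times X_{\gamma_2}$. Put $\Lambda_L=\Lambda_{\gamma_1}\times\Lambda_{\gamma_2}$.

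Both products end with the Gysin map $\Ind$ along the fibration of Borel constructions with fiber $G/P$. All the preceding steps take place in $P\times T$-equivariant cohomology, which is the same as $L\times T$-equivariant cohomology. Take $u_k\in H_{\Lambda_{\gamma_k}}(X_{\gamma_k})$ for $k=1,2$, and let $u\in H_{\Lambda_L}(X_L)$ be their K\"unneth product, with $T$ acting diagonally.

\medskip
\noindent\emph{The Schiffmann-Vasserot product.} One embeds $\Lambda_L\times\{0\}$ in the manifold of pairs $(x_L,c)\in X_L\times\fp$ such that $\mu(x_L)$ is the block-diagonal part of $c$. One then pulls back along $x\mapsto(x_L,\mu(x))$ and applies $\Ind\circ h_*$ (see \cite[Section~4.1]{RS}). The map $(x_L,c)\mapsto(x_L,c_+)$ identifies this manifold with $X_L\times\fn_+$, where $T$ scales $\fn_+$ by $z_1z_2$. Let $\theta_\pm\in H_{\{0\}}(\fn_\pm)$ be the Thom classes. The definition then reads
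\begin{equation}\label{SV}
m_{SV}(u_1\otimes u_2)=\Ind h_*F^*(u\times\theta_+),\qquad F(x)=(x_L,\mu(x)_+).
\end{equation}

\noindent\emph{The Kontsevich-Soibelman product.} Consider the maps
$$X_L\times\fl\xleftarrow{\ \zeta\ }X_P\times\fp\xrightarrow{\ \tau\ }X\times\fg .$$
They preserve $f$ and the condition $sp$. The product $m_{KS}$ is the Thom-Sebastiani map followed by the duals of three maps of critical cohomology: integration along $\zeta$, restriction along $\tau$, and restriction from $G$ to $P$ (see \cite[Section~4.2]{RS}). It is associative \cite{KoSo}.

\begin{lem}\label{KS}
Under the identification of Lemma \ref{half},
$$m_{KS}(\pi^*u_1\otimes\pi^*u_2)=\Ind\tau_*\zeta^*\pi^*u .$$
\end{lem}

\begin{proof}
The Thom-Sebastiani morphism is the external product of sections with supports, followed by enlarging $\{\re f_1\le0\}\times\{\re f_2\le0\}$ to $\{\re(f_1\boxplus f_2)\le0\}$ (see \cite{M}). After supports are forgotten it is the identity $\QQ\boxtimes\QQ=\QQ$. So $\nu$ turns it into the K\"unneth map, and the first step of $m_{KS}$ yields $\pi^*u$.

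The morphism $\kappa$ is the value at $\QQ$ of the natural transformation
$$(\Gamma_{\{\re f\le0\}}\mathcal F)_{\{\re f\ge0\}}\to\mathcal F_{\{\re f\ge0\}}.$$
This transformation commutes with smooth inverse images and proper direct images along maps preserving $f$. Hence $\kappa$ commutes with integration $\zeta_!\zeta^*\to\mathrm{id}$, with restriction $\QQ\to\tau_*\QQ$, and with restriction along the $G/P$-fibration. The duals of these operations on cohomology with supports are $\zeta^*$, $\tau_*$ and $\Ind$.
\end{proof}

\subsection{Comparison of the products}

\begin{thm}[{cf.\ \cite[Th.~4.4]{RS}}]\label{main}
For every quiver, every $T$ and $X^{sp}$ as above, and all $\gamma_1,\gamma_2$,
$$m_{KS}\circ(\nu_{\gamma_1}^\vee\otimes\nu_{\gamma_2}^\vee)=(-1)^{\gamma_1\cdot\gamma_2}\,\nu_{\gamma_1+\gamma_2}^\vee\circ m_{SV}.$$
\end{thm}

\begin{proof}
Write $\tau=(h\times\mathrm{id})\circ\iota$ with $\iota:X_P\times\fp\hookrightarrow X_P\times\fg$, and put $C'=C\cap(X_P\times\fg)$. Since $\pi^*$ commutes with $h_*$ and $\Ind$, formula \eqref{SV} and Lemma \ref{KS} reduce the theorem to the equality
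\begin{equation}\label{goal}
\pi^*F^*(u\times\theta_+)=(-1)^{\gamma_1\cdot\gamma_2}\,\iota_*\zeta^*\pi^*u\qquad\text{in }H_{C'}(X_P\times\fg).
\end{equation}
We may replace $L\times T$ by its maximal compact subgroup $K$, which consists of unitary matrices and scalars of modulus one.

Let $\dagger$ denote the conjugate transpose. For $0\le t\le1$ define
$$F_t:X_P\times\fg\to X_L\times\fn_+,\qquad F_t(x,\xi)=\bigl(x_L,\ (1-t)\,\mu(x)_+-t\,\xi_-^\dagger\bigr).$$
These maps are $K$-equivariant, because $\dagger$ commutes with unitary conjugation and changes the weight $(z_1z_2)^{-1}$ into $z_1z_2$.

Suppose that $F_t(x,\xi)\in\Lambda_L\times\{0\}$. Then $x\in X^{sp}$ and $\mu(x)=\mu(x)_+$. Putting $w=\mu(x)_++\xi_-^\dagger$ we get $\mu(x)_+=tw$ and $\xi_-^\dagger=(1-t)w$. Therefore
$$f(x,\xi)=\Tr(\mu(x)_+\xi_-)=t(1-t)\Tr(ww^\dagger)\ge0 .$$
Thus $F_t^{-1}(\Lambda_L\times\{0\})\subset C'$ for all $t$. In other words $F_t$ is a homotopy of maps of pairs, and
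$$F_0^*(u\times\theta_+)=F_1^*(u\times\theta_+)\qquad\text{in }H_{C'}(X_P\times\fg).$$

This is \eqref{goal}. On the left, $F_0=F\circ\pi$. On the right, the map $\eta\mapsto-\eta^\dagger$ is an antilinear isomorphism $\fn_-\to\fn_+$, so it pulls $\theta_+$ back to $(-1)^{\gamma_1\cdot\gamma_2}\theta_-$. Hence $F_1^*(u\times\theta_+)$ is $(-1)^{\gamma_1\cdot\gamma_2}$ times the pullback of $u\times\theta_-$ along $(x,\xi)\mapsto(x_L,\xi_-)$. That pullback equals $\iota_*\zeta^*\pi^*u$, since $\iota$ is the zero section $\{\xi_-=0\}$ and $\iota_*$ is multiplication by $\theta_-$.
\end{proof}

\begin{cor}[{cf.\ \cite[Cor.~4.5]{RS}, \cite{YZ}}]
Let $\sigma_\gamma=\prod_i(-1)^{\gamma^i(\gamma^i-1)/2}$. Then $\bigoplus_\gamma\sigma_\gamma\nu_\gamma^\vee$ is an isomorphism of algebras from the preprojective COHA to the critical COHA. Over $\QQ(\sqrt{-1})$ one can also take $\sigma_\gamma=\sqrt{-1}^{\,\gamma\cdot\gamma}$.
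\end{cor}

\begin{proof}
In both cases $\sigma_{\gamma_1+\gamma_2}=(-1)^{\gamma_1\cdot\gamma_2}\sigma_{\gamma_1}\sigma_{\gamma_2}$.
\end{proof}

\section{The semicanonical basis}

\subsection{Seminilpotent representations and the algebra $\HH^0$}

In this section $T$ is trivial, and we write $u_1u_2$ for $m_{SV}(u_1\otimes u_2)$. By Theorem \ref{main}, the product transported from the critical COHA, which is the one used in \cite[Section~2]{RS}, is $(-1)^{\gamma_1\cdot\gamma_2}u_1u_2$. Proposition \ref{basis} and Theorem \ref{filt} are insensitive to this sign, so they hold for both products.

A representation of $\overline Q$ is \emph{seminilpotent} if it has a filtration by subrepresentations whose subquotients are killed by all $a^*$. It is \emph{strictly seminilpotent} if, moreover, each subquotient can be chosen to be supported at one vertex. Let $X^{sp}$ be either of these classes. Then $\Lambda_\gamma$ has pure dimension $n_\gamma=\frac12\dim X_\gamma$ (see \cite[Th.~1.15]{B}, and \cite{SV2} for the two variants). Put
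$$\HH^0=\bigoplus_\gamma\HH^0_\gamma,\qquad \HH^0_\gamma=H^{2n_\gamma}_{\Lambda_\gamma}(X_\gamma).$$

\begin{prop}[{cf.\ \cite[Cor.~2.9, Th.~2.17]{RS}}]\label{basis}
The space $\HH^0$ is a subalgebra. The classes $[Z]$ of the irreducible components $Z\in\Irr\Lambda_\gamma$ form a basis of $\HH^0_\gamma$.
\end{prop}

\begin{proof}
In \eqref{SV} the degrees of $\theta_+$ and $\Ind$ cancel, and $h_*$ has degree $2(n_\gamma-n_{\gamma_1}-n_{\gamma_2})$. This proves the first claim. Non-equivariantly $H^k_{\Lambda_\gamma}(X_\gamma)=H^{BM}_{4n_\gamma-k}(\Lambda_\gamma)$. This group is zero for $k<2n_\gamma$ and has the stated basis for $k=2n_\gamma$. Since $G_\gamma$ is connected, the Serre spectral sequence gives the same group equivariantly in degree $2n_\gamma$.
\end{proof}

Formula \eqref{SV} shows that $[Z_1][Z_2]$ is supported on the closed set of representations having a subrepresentation in $Z_1$ with quotient in $Z_2$. Only components contained in this set can occur in the product.

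Let $e_i$ be the coordinate vectors of $\mathbb Z^I$. Let $O_{i,l}\in\Irr\Lambda_{le_i}$ be the linear space on which all the starred loops vanish. The vertex $i$ is \emph{real} if it has no loops, and \emph{imaginary} otherwise. For real $i$ the space $X_{le_i}$ is a point, and \eqref{SV} integrates the Euler class of the cotangent bundle of a Grassmannian:
\begin{equation}\label{div}
[O_{i,k}][O_{i,l}]=(-1)^{kl}\binom{k+l}{k}[O_{i,k+l}].
\end{equation}

\subsection{Compatibility with filtrations}

Following \cite{B}, let $\eps_i(x)$ be the codimension of the subrepresentation generated by $\bigoplus_{j\ne i}V_j$. Dually, let $\eps_i^*(x)$ be the dimension of the largest subrepresentation supported at $i$. Both functions are upper semicontinuous. Their generic values on a component $Z$ are denoted by $\eps_i(Z)$ and $\eps_i^*(Z)$.

\begin{lem}\label{tri}
Let $Z_1\in\Irr\Lambda_{\gamma-le_i}$ and $Z_2\in\Irr\Lambda_{le_i}$. All components occurring in $[Z_1][Z_2]$ have $\eps_i\ge\eps_i(Z_1)+l$. If $\eps_i(Z_1)=0$, then exactly one of them has $\eps_i=l$, and its coefficient is $1$. Every component of $\Lambda_\gamma$ with $\eps_i=l$ arises in this way. The same statements hold for $[Z_2][Z_1]$ and $\eps_i^*$.
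\end{lem}

\begin{proof}
On $X_P$ we have $\eps_i(x)=\eps_i(x')+l$, which gives the first claim. For the others restrict to the open set $U=\{\eps_i\le l\}\subset X$. It meets $X_P$ in $\{\eps_i(x')=0\}$.

For fixed $x_L$ the map $x_+\mapsto\mu(x)_+$ is linear. For $\eta\in\fn_-$ we have
$$\Tr(\eta\,\mu(x)_+)=\sum_{a\in\Omega}\Tr\bigl([\eta,x_{L,a}]\,x_{+,a^*}-[\eta,x_{L,a^*}]\,x_{+,a}\bigr),$$
so the annihilator of its image is $\Hom_{\overline Q}(x',x'')$. The kernel of such a homomorphism contains all $V_j$ with $j\neq i$, hence the homomorphism is zero if $\eps_i(x')=0$. Thus $F$ is a surjection of vector bundles over $\{\eps_i(x')=0\}$. It follows that $F^*([Z_1]\times[Z_2]\times\theta_+)=[E]$ on $X_P\cap U$, where $E$ is a vector bundle over a dense open subset of $Z_1\times Z_2$.

The proper map $G\times_P(X_P\cap U)\to U$ is injective, since $V'$ is recovered as the subrepresentation generated by the $V_j$, $j\ne i$. So $[Z_1][Z_2]$ restricts on $U$ to the class of the irreducible variety $G\cdot E$. As $Z_1$ and $Z_2$ vary, these varieties cover $\Lambda_\gamma\cap\{\eps_i=l\}$.

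For $\eps_i^*$ exchange the roles of subobject and quotient. Now $V'$ is recovered as the largest subrepresentation supported at $i$. A homomorphism $x'\to x''$ vanishes because its image is supported at $i$ and $\eps_i^*(x'')=0$.
\end{proof}

\begin{thm}[{cf.\ \cite[Th.~2.19, 2.20]{RS}}]\label{filt}
For $d\in\mathbb Z_{\ge0}^I$ one has
\begin{align*}
\mathrm{span}\{[Z]\mid \eps_i(Z)\ge d_i\text{ for some }i\}&=\sum_{i\in I}\sum_{l\ge d_i}\HH^0\cdot\HH^0_{le_i},\\
\mathrm{span}\{[Z]\mid \eps^*_i(Z)\ge d_i\text{ for some }i\}&=\sum_{i\in I}\sum_{l\ge d_i}\HH^0_{le_i}\cdot\HH^0.
\end{align*}
For real $i$ it suffices to take $l=d_i$.
\end{thm}

\begin{proof}
The inclusion $\supset$ is the first claim of Lemma \ref{tri}. Conversely, if $\eps_i(Z)=l$, then $[Z]$ belongs to $\HH^0\cdot\HH^0_{le_i}$ modulo components with larger $\eps_i$. Descending induction on $l\le\gamma^i$ gives $\subset$. The same argument applies to $\eps_i^*$. The last assertion follows from \eqref{div}.
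\end{proof}

\begin{rem}\label{rem1}
In \cite{RS} the statement has $l=d_i$ at every vertex. This fails for the Jordan quiver with $d=1$: the space $\HH^0_2$ has dimension two and lies in the left-hand side, while $\dim\HH^0_1=1$.
\end{rem}

\subsection{Relation to the enveloping algebra}

Now let $X^{sp}$ be the class of strictly seminilpotent representations. Let $\chi$ be the Euler form of $Q$, and $(\alpha,\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$. Let $\UU^+$ be the positive part of Bozec's generalized quantum group at $v=1$ (see \cite{B}, \cite{H1}). It has generators $E_{i,l}$ of degree $le_i$, where $l=1$ for real $i$ and $l\ge1$ for imaginary $i$. The relations are
$$[E_{i,l},E_{j,k}]=0\ \text{ if }(e_i,e_j)=0,\qquad \sum_{k=0}^N(-1)^k\frac{E_{j,1}^k}{k!}\,E_{i,l}\,\frac{E_{j,1}^{N-k}}{(N-k)!}=0,$$
the latter for real $j\ne i$ and $N=1-l(e_i,e_j)$. They are preserved by reversing products, so $\UU^+\simeq(\UU^+)^{op}$. We use two results of Bozec.

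\begin{itemize}
\item[(B1)] Let $i$ be imaginary, and let $J$ be the two-sided ideal of the path algebra generated by the starred loops at $i$. The \emph{type} of $x\in\Lambda_{le_i}$ is the sequence $c_k=\dim J^{k-1}V/J^kV$. The nonempty loci of fixed type $c$ are irreducible, and their closures $Z_c$ are the components of $\Lambda_{le_i}$ \cite[Sections~1.1, 1.2]{B}.
\item[(B2)] One has $\dim\UU^+_\gamma=|\Irr\Lambda_\gamma|$ \cite[Th.~3.34]{B}.
\end{itemize}

\begin{thm}[{cf.\ \cite[Section~2.5]{RS}, \cite{H1}}]\label{env}
Put $u_1\star u_2=(-1)^{\chi(\gamma_1,\gamma_2)}u_1u_2$. Then $E_{i,l}\mapsto[O_{i,l}]$ defines an isomorphism of algebras $\UU^+\to(\HH^0,\star)$.
\end{thm}

\begin{proof}
By (B2) it suffices to show that these classes generate $\HH^0$ and satisfy the relations.

\emph{Generation.} A nonzero strictly seminilpotent representation has $\eps_i\ge1$ for some $i$. So the spaces $\HH^0_{le_i}$ generate $\HH^0$, by Theorem \ref{filt}. For real $i$ apply \eqref{div}. For imaginary $i$ order the types lexicographically, so that the type can only increase under specialization. Let $c=(c_1,c')$ be a type. An extension with subobject in $Z_{c'}$ and quotient in $O_{i,c_1}$ has $JV\subset V'$. Its type is therefore at least $c$, and equality forces $V'=JV$. Every point of type $c$ is such an extension. Hence, away from the types greater than $c$, the locus $F^{-1}(Z_{c'}\times O_{i,c_1}\times\{0\})$ is nonempty of dimension $\dim Z_c-\dim G/P$, which is the expected one. Proper intersections have positive multiplicities \cite[Prop.~7.1]{F}. So $[Z_{c'}][O_{i,c_1}]$ is a positive multiple of $[Z_c]$ plus terms of greater type. We conclude by induction on $l$ and descending induction on $c$.

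\emph{Commutators.} Suppose $(e_i,e_j)=0$. If $i\ne j$, both products are the K\"unneth product. If $i=j$, the vertex has one loop $a$. Transposition of matrices exchanges subobjects and quotients, so it induces an antiautomorphism of $\bigoplus_l\HH^0_{le_i}$. It preserves the Jordan type of $x_{a^*}$ and hence fixes every $[Z_c]$. Thus this algebra is commutative. In both cases the twist is trivial.

\emph{Serre relations.} By \eqref{div} the classes $[O_{j,k}]$ are the divided $\star$-powers of $[O_{j,1}]$. Put $b_k=[O_{j,k}][O_{i,l}][O_{j,N-k}]$. Passing to $\star$ multiplies $b_k$ by a sign independent of $k$, because $kl(e_i,e_j)+k(N-k)=k(1-k)$ is even. So we must show that $\sum_k(-1)^kb_k=0$.

In dimension $le_i+Ne_j$ the arrows between $i$ and $j$ combine into maps $q:V_j\to D$ and $p:D\to V_j$. Here $D$ is a sum of copies of $V_i$, $\dim D=N-1$, and the signs are chosen so that the relation at $j$ is $pq=0$. Each $b_k$ is supported on the subset $S\subset\Lambda_{le_i+Ne_j}$ where $pq=0$, $qp=0$ and the starred loops vanish. Such pairs $(p,q)$ are classified under $GL(V_j)\times GL(D)$ by their ranks. One has $\rk p+\rk q\le N-1$, and if the inequality is strict, a small deformation increases $\rk p$. So the components of $S$ are the closures $S_m$ of the loci $\rk p=m$, $\rk q=N-1-m$, for $0\le m\le N-1$. They satisfy
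$$\eps_j(S_m)=N-m,\qquad \eps_j^*(S_m)=m+1 .$$

By Lemma \ref{tri}, only $S_{k-1}$ and $S_k$ can occur in $b_k$. By \eqref{SV}, the product $[O_{j,k}][O_{i,l}]$ is the class of the linear space on which $q$ and the starred loops vanish. This space has $\eps_j=0$ if $k\le N-1$, so the lemma shows that $S_k$ has coefficient $1$. Dually, $S_{k-1}$ has coefficient $1$ if $k\ge1$. Therefore
\begin{equation}\label{tel}
b_k=[S_{k-1}]+[S_k],\qquad [S_{-1}]=[S_N]=0,
\end{equation}
and the alternating sum vanishes.
\end{proof}

\begin{rem}\label{rem2}
Let $f_Z$ be the constructible functions forming the semicanonical basis of Lusztig and Bozec. An unnumbered assertion in \cite[Section~2.5]{RS} says that $[Z]\mapsto f_Z$ is an anti-isomorphism for the product transported from the critical COHA. This fails for the quiver $A_2$. By \eqref{tel} and Theorem \ref{main}, the transported product of $[O_{j,1}]$, $[O_{i,1}]$, $[O_{j,1}]$ is $-[S_0]-[S_1]$, whereas the product of the corresponding functions is $f_{S_0}+f_{S_1}$. The twist by $\chi$ in Theorem \ref{env} corrects this sign. We do not claim that the resulting isomorphism matches $f_Z$ with $[Z]$ for all $Z$.
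\end{rem}

\end{document}
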